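# A short solution of the Dirichlet problem for plurisubharmonic functions on compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletsky and Sigurdsson solved the Dirichlet problem for maximal plurisubharmonic functions on compact subsets of $\mathbb C^n$. We give a short proof of their theorem from a maximum principle, one Hahn–Banach separation, and the gluing of two plurisubharmonic functions. It needs no analytic discs, peak functions or maximal measures. Their subordination principle, their solutions of the continuous and pluriharmonic Dirichlet problems, and their description of maximal functions then follow in a few lines each.

## 1. The theorems

Let $X\subset\mathbb C^n$ be compact and nonempty. Continuous functions are real-valued. Unless called signed, measures are Borel probability measures, and $\mu(f)=\int f\,d\mu$.

Let $P=P(X)$ consist of the restrictions to $X$ of continuous plurisubharmonic (psh) functions defined on neighbourhoods of $X$. The set $J_z$ of *Jensen measures* at $z\in X$ consists of the measures $\mu$ on $X$ with $v(z)\le\mu(v)$ for all $v\in P$. Write $J_z^Z$ for those supported in a closed set $Z$. Put
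$$O=\{z\in X: J_z=\{\delta_z\}\},\qquad B=\overline O .$$
The set $X$ is *$O$-regular* if $O=B$.

Call a function $u$ on $X$ *submean* if $u(z)\le\mu(u)$ for all $z\in X$ and $\mu\in J_z$.

- $S=S(X)$ is the set of continuous submean functions, denoted $PSH^c(X)$ in [PS]. We have $P\subset S$. Both are convex cones that contain the constants and are closed under finite maxima.
- A function $h$ is *pluriharmonic* if $h,-h\in S$.
- A function is *weakly psh* if it is the supremum of a nonempty subfamily of $S$. It is then submean and lower semicontinuous, with values in $(-\infty,\infty]$.
- Let $Z$ be closed, $B\subset Z\subset X$. A weakly psh function $u$ is *maximal on $X\setminus Z$* if, for every nonempty relatively open $V\subset X\setminus Z$ and every $v\in S(\overline V)$,
$$v\le u\ \text{ on }\partial_XV:=\overline V\setminus V\quad\Longrightarrow\quad v\le u\ \text{ on }\overline V .$$
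When $Z=B$ we just say *maximal*.

Section 6 compares these conventions with those of [PS]. The main theorem is the following.

**Theorem A** ([PS, Theorem 6.3]). *Let $\varphi\in C(B)$ and*
$$u=\sup\{v\in S: v\le\varphi\text{ on }B\}.$$
*Then:*

1. *$u$ is lower semicontinuous and weakly psh.*
2. *$u(z)=\min\{\nu(\varphi):\nu\in J_z^B\}$ for every $z\in X$.*
3. *For every $z\in X$ there is $\nu\in J_z^B$ with $u(z)=\nu(u)$.*
4. *$\lim_{z\to a}u(z)=u(a)=\varphi(a)$ for every $a\in O$, hence for every $a\in B$ if $X$ is $O$-regular.*
5. *$u$ is maximal.*
6. *If $X$ is $O$-regular, $u$ is the only maximal weakly psh function equal to $\varphi$ on $B$.*

In [PS], $O$-regularity is assumed for all six parts. We also prove the other principal results of Sections 3–6 of that paper.

**Theorem B** ([PS, Theorems 3.3, 4.4, 5.1 and 6.2]).

1. *For every $\mu\in J_z$ there is $\nu\in J_z^B$ with $\nu(v)\ge\mu(v)$ for all $v\in S$.*
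2. *If $X$ is $O$-regular, every $\varphi\in C(B)$ extends to a function in $S$.*
3. *Every $\varphi\in C(B)$ has a pluriharmonic extension to $X$ if and only if $J_z^B$ is a singleton for every $z\in X$.*
4. *Let $Z$ be closed, $B\subset Z\subset X$. A weakly psh function $u$ is maximal on $X\setminus Z$ if and only if for every $z\in X$ there is $\nu\in J_z^Z$ with $\nu(u)=u(z)$.*

## 2. Earlier proofs, and what is new

In [PS], Theorem A is deduced from Edwards' duality theorem [E] and three parts of Theorem B.

- The subordination principle B(1) is proved with analytic discs, a lemma of Lárusson and Sigurdsson, the existence of boundary Jensen measures from [P], and two successive weak-$*$ limits.
- The extension theorem B(2) is proved by constructing continuous peak functions and then summing a series of successive approximations.
- The criterion B(4), which yields maximality, is proved with universal coverings, Lindelöf's theorem, harmonic measure and the classical Littlewood principle.

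The simplest later treatment I know is that of Åhag, Czyż and Hed [ACH, §5], written for $m$-subharmonic functions. It obtains the formula A(2) for $O$-regular sets, and B(3), without working with discs. It still passes through Edwards' theorem, B(1) and B(2). The maximum principle and B(1) are quoted from Gamelin's Choquet theory [G, Theorems 1.12 and 1.17], and B(2) is quoted from work of Poletsky and Sigurdsson. It does not treat maximality, for which I know no proof in this setting other than the original one.

**What is new is the proof.** Theorem A needs no part of Theorem B. Separating directly in $C(B)$ removes both subordination and extension from the argument. Gluing in a neighbourhood of $X$ replaces the covering-space argument. As a by-product, A(2), A(3) and A(5) hold for every compact set.

The individual tools are classical, and I claim no novelty for them.

- Lemma 1 uses a strictly convex function to locate extreme points, a familiar device in Choquet theory (see [Ph]).
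- Lemma 2 is a form of Edwards' theorem. See [NW, Theorem 5.2] for a version with a general initial measure, and [W, §2] for one with boundary data.
- Lemma 3 is the gluing step of the Perron–Bremermann method [Br]. See [GS] for a related theory for uniform algebras.

All three lemmas are proved below. We assume only the Hahn–Banach and Riesz theorems, elementary topology and measure theory, and the facts that plurisubharmonicity on open sets is local and is preserved by sums and maxima.

## 3. Three lemmas

We use Dini's argument in the following form.

**(D)** Let $\mathcal F$ be a nonempty family of continuous functions, closed under finite maxima. If $f$ is continuous and $f<\sup\mathcal F$ on a compact set $K$, then $f<w$ on $K$ for a single $w\in\mathcal F$.

Indeed, finitely many of the open sets $\{w>f\}$ cover $K$.

### The maximum principle

**Lemma 1.** *$B$ is nonempty, and $\max_Xv=\max_Bv$ for every $v\in S$.*

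*Proof.* Let $\varepsilon>0$, let $a$ maximize $v+\varepsilon|z|^2$ on $X$, and let $\mu\in J_a$. All real affine functions belong to $P$, so $\mu$ has barycentre $a$. Hence $\mu(|z|^2)=|a|^2+\mu(|z-a|^2)$, and
$$v(a)+\varepsilon|a|^2\ \ge\ \mu(v+\varepsilon|z|^2)\ \ge\ v(a)+\varepsilon|a|^2+\varepsilon\,\mu(|z-a|^2).$$
Thus $\mu=\delta_a$, so $a\in O$. Consequently $\max_Xv\le\max_Bv+\varepsilon\max_X|z|^2$. Let $\varepsilon\to0$. ∎

In the rest of this section $Z$ is closed, $B\subset Z\subset X$, and $\varphi:Z\to(-\infty,\infty]$ is lower semicontinuous. In particular, $\varphi$ is bounded below.

### Separation

Write $\nu\succeq\mu$ if $\nu(v)\ge\mu(v)$ for all $v\in P$.

**Lemma 2.** *For every measure $\mu$ on $X$,*
$$\sup\{\mu(v):v\in P,\ v\le\varphi\text{ on }Z\}=\min\{\nu(\varphi):\nu\text{ a measure on }Z,\ \nu\succeq\mu\}.$$
*In particular, the set on the right is nonempty.*

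*Proof.* Let $c>-\infty$ be the left side. Clearly $c\le\nu(\varphi)$ for every measure $\nu\succeq\mu$ on $Z$.

Suppose first that $c<\infty$. Consider the nonempty convex subsets
$$G=\{f\in C(Z):f<\varphi\},\qquad H=\{(v-\mu(v)+c)|_Z:v\in P\}$$
of $C(Z)$. For $f\in G$, the function $\varphi-f$ has a positive lower bound, so $G$ is open. The two sets are disjoint. Otherwise some $h=v-\mu(v)+c\in P$ would satisfy $h+\varepsilon\le\varphi$ on $Z$ with $\varepsilon>0$, and $\mu(h+\varepsilon)=c+\varepsilon$ would contradict the definition of $c$.

By the Hahn–Banach and Riesz theorems, there is a nonzero signed measure $\nu$ on $Z$ with $\nu(f)\le\nu(h)$ for all $f\in G$ and $h\in H$. Since $G$ is stable under subtracting arbitrary nonnegative continuous functions, $\nu$ is positive. Normalize it to have mass one. As $\varphi$ is the limit of an increasing sequence in $G$,
$$-\infty<\nu(\varphi)\le c+\nu(v)-\mu(v)\qquad(v\in P).$$
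Taking $v=0$ gives $\nu(\varphi)\le c$. Replacing $v$ by $tv$ and letting $t\to\infty$ gives $\nu\succeq\mu$. This settles the case $c<\infty$.

If $c=\infty$, any measure $\nu\succeq\mu$ on $Z$ attains the minimum. One exists by the case $\varphi=0$, in which the left side is $0$ by Lemma 1. ∎

Define the weakly psh function
$$E_Z\varphi=\sup\{v\in P:v\le\varphi\text{ on }Z\}.$$
Lemma 2 with $\mu=\delta_z$ says that
$$E_Z\varphi(z)=\min\{\nu(\varphi):\nu\in J_z^Z\}.\tag{3.1}$$
In particular, $E_Z\varphi=\varphi$ on $O$. Since weakly psh functions are submean, (3.1) also shows that
$$E_Z\varphi\text{ is the largest weakly psh function that is }\le\varphi\text{ on }Z.\tag{3.2}$$
Thus $E_Xv=v$ for $v\in S$. Applying (D) to $v-\varepsilon$, we get, for every compact set $X$,
$$P(X)\text{ is uniformly dense in }S(X).\tag{3.3}$$

### Gluing

**Lemma 3.** *The function $E_Z\varphi$ is maximal on $X\setminus Z$. Conversely, if a weakly psh function $u$ is maximal on $X\setminus Z$, then $u=E_Z(u|_Z)$.*

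*Proof.* Put $u=E_Z\varphi$. Let $V\subset X\setminus Z$ be relatively open, and let $v\in S(\overline V)$ satisfy $v\le u$ on $\partial_XV$. By (3.3) for the compact set $\overline V$, the function $v$ is a uniform limit of members of $P(\overline V)$ strictly smaller than $v$. We may therefore assume that $v$ is continuous and psh on an open set $U\supset\overline V$, and that $v<u$ on $\partial_XV$.

By (D) there is a function $w$, continuous and psh on an open set $W\supset X$, with $w\le\varphi$ on $Z$ and $w>v$ on $\partial_XV$. Then
$$K=\{x\in\overline V:v(x)\ge w(x)\}$$
is a compact subset of $V$. Choose an open set $D\subset\mathbb C^n$ with $K\subset D\Subset U\cap W$ and $\overline D\cap X\subset V$. Define
$$g=\begin{cases}\max(v,w)&\text{on }D,\\ w&\text{on }W\setminus D.\end{cases}$$

A point of $X\cap\partial D$ lies in $V\setminus K$, so $v<w$, and hence $g=w$, on a neighbourhood of that point in $\mathbb C^n$. Thus $g$ is continuous and psh near every point of $X$, which means that $g|_X\in P$.

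On $Z$ we have $g=w\le\varphi$, so $g\le u$ on $X$. Also $v\le g$ on $\overline V$: on $K$ because $K\subset D$, and elsewhere because $v<w\le g$. Hence $v\le u$ on $\overline V$.

Conversely, let $u$ be maximal on $X\setminus Z$. By (3.2), $u\le E_Z(u|_Z)$. If $v\in P$ and $v\le u$ on $Z$, then $v\le u$ on $X$, by maximality with $V=X\setminus Z$, whose relative boundary lies in $Z$. So $E_Z(u|_Z)\le u$. ∎

## 4. Proof of Theorem A

Part (1) holds by definition. By (3.2), $u=E_B\varphi$, so part (2) is (3.1).

A minimizing measure $\nu$ in (2) satisfies $u(z)\le\nu(u)\le\nu(\varphi)=u(z)$. This proves (3).

By (3.1),
$$u(z)\ \le\ \max_{\nu\in J_z^B}\nu(\varphi)\ =\ -E_B(-\varphi)(z).$$
The left side is lower semicontinuous, the right side is upper semicontinuous, and both equal $\varphi(a)$ at $a\in O$. This proves (4).

Parts (5) and (6) follow from the two halves of Lemma 3 with $Z=B$, together with (4). ∎

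## 5. Proof of Theorem B

**(1)** Lemma 2 with $Z=B$ gives a measure $\nu$ on $B$ with $\nu(v)\ge\mu(v)\ge v(z)$ for all $v\in P$. Hence $\nu\in J_z^B$, and the inequality $\nu(v)\ge\mu(v)$ extends to $S$ by (3.3).

**(2)** Extend $\varphi$ to $\Phi\in C(X)$, and put $\Phi_k=\Phi-k\operatorname{dist}(\cdot,B)$ for $k\ge1$. By (3.1), $E_X\Phi_k=\varphi$ on $O=B$. So (D) gives $v_k\in P$ with
$$v_k\le\Phi_k\ \text{ on }X,\qquad v_k>\varphi-1/k\ \text{ on }B .$$
The function $u=\sup_kv_k$ is submean and lower semicontinuous. It satisfies $u\le\Phi$, with equality on $B$, so it is continuous at each point of $B$. Near a point outside $B$, we have $\Phi_k\to-\infty$ uniformly, so there $u$ is the maximum of finitely many $v_k$. Thus $u\in S$ and $u|_B=\varphi$.

**(3)** Suppose that $J_z^B=\{\nu_z\}$ for every $z$, and put $h(z)=\nu_z(\varphi)$. By (3.1), $h=E_B\varphi$ and $-h=E_B(-\varphi)$. As in [ACH, §5], it follows that $h$ and $-h$ are both lower semicontinuous and submean, so $h$ is pluriharmonic. For $z\in B$ we have $\nu_z=\delta_z$, so $h(z)=\varphi(z)$.

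Conversely, $J_z^B$ is nonempty by (3.1). If $\varphi$ has a pluriharmonic extension $h$, then $\nu(\varphi)=h(z)$ for every $\nu\in J_z^B$. If every $\varphi\in C(B)$ has one, this determines $\nu$.

**(4)** By Lemma 3, $u$ is maximal on $X\setminus Z$ exactly when $u=E_Z(u|_Z)$. By (3.1), this means that $u(z)=\min\{\nu(u):\nu\in J_z^Z\}$ for every $z$. Since $u(z)\le\nu(u)$ always holds, this is the stated condition. ∎

## 6. Comparison of conventions

This section only matches our terminology with that of [PS]. The proofs above do not use it.

**Jensen measures.** Our definition is the one used in [ACH]. In [PS, §2], psh functions on $X$ are defined by the submean inequality for a class $\mathcal M_z(X)$ of weak-$*$ limits of boundary measures of analytic discs. Jensen measures are then defined by testing against those functions, which include $P(X)$. The same preliminary section recalls three facts from [P] (see Theorem 3.2 and Corollary 3.1 there):

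- The resulting Jensen measures are exactly the members of $\mathcal M_z(X)$.
- It suffices to test against continuous psh functions on $X$.
- Each such function is an increasing limit of members of $P(X)$.

By monotone convergence, both classes of measures equal our $J_z$. Hence $S$, $O$ and $B$ agree with the corresponding objects in [PS].

**The value $-\infty$.** Section 2 of [PS] allows continuous functions to take the value $-\infty$. Admitting such psh functions changes neither Theorem A nor B(1)–(3). A competitor or test function $v$ can be replaced by $\max(v,-k)$ for large $k$, with monotone convergence in B(1). In A(6), any maximal solution is at least $\min\varphi$, by comparison with that constant. The same truncation covers B(4) when $u>-\infty$ everywhere.

If $u$ itself takes the value $-\infty$, the "if" part of B(4) still holds. Put $u_k=\max(u,-k)$. For a test function $v$ with $v\le u$ on $\partial_XV$, and $z\in\overline V$ with $u(z)<\infty$, Lemma 3 and (3.1) give
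$$v(z)\le E_Z(u_k|_Z)(z)\le\nu(u_k)\longrightarrow\nu(u)=u(z).$$

The "only if" part must be read with $u>-\infty$, because otherwise it is false. Take $X=\overline{\mathbb D}\times[0,1]\subset\mathbb C^2$, $Z=\partial\mathbb D\times[0,1]\supset B$, and
$$u(\zeta,t)=\log|1+t-\zeta|-\operatorname{Re}\frac1{1+t-\zeta},\qquad u(1,0)=-\infty .$$
This function is continuous into $[-\infty,\infty)$. It is submean, since $\max(u,-k)$ is the uniform limit, as $s\downarrow0$, of the functions $\max(u(\zeta,t+s),-k)\in P$. It is maximal on $X\setminus Z$, by the classical maximum principle on the slices $t>0$ and continuity. But testing against $\pm\operatorname{Re}z_2$ and harmonic polynomials in $z_1$ shows that the only $\nu\in J^Z_{(0,0)}$ is normalized arc length on $\partial\mathbb D\times\{0\}$. For this measure, $\nu(u)=-\tfrac12\ne-1=u(0,0)$.

## References

[ACH] P. Åhag, R. Czyż, L. Hed, *The Dirichlet problem for $m$-subharmonic functions on compact sets*, Math. Scand. 126 (2020), 497–512; arXiv:1812.06420.

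[Br] H. J. Bremermann, *On a generalized Dirichlet problem for plurisubharmonic functions and pseudo-convex domains. Characterization of Šilov boundaries*, Trans. Amer. Math. Soc. 91 (1959), 246–276.

[E] D. A. Edwards, *Choquet boundary theory for certain spaces of lower semicontinuous functions*, in: Function Algebras (Tulane, 1965), Scott-Foresman, 1966, 300–309.

[G] T. W. Gamelin, *Uniform Algebras and Jensen Measures*, London Math. Soc. Lecture Note Ser. 32, Cambridge University Press, 1978.

[GS] T. W. Gamelin, N. Sibony, *Subharmonicity for uniform algebras*, J. Funct. Anal. 35 (1980), 64–108.

[NW] M. Nilsson, F. Wikström, *Variations on a theorem by Edwards*, arXiv:2309.12762.

[P] E. A. Poletsky, *Analytic geometry on compacta in $\mathbb C^n$*, Math. Z. 222 (1996), 407–424.

[Ph] R. R. Phelps, *Lectures on Choquet's Theorem*, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

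[PS] E. A. Poletsky, R. Sigurdsson, *Dirichlet problems for plurisubharmonic functions on compact sets*, Math. Z. 271 (2012), 877–892. Theorem numbers refer to arXiv:1005.0248.

[W] F. Wikström, *Jensen deficits for inhomogeneous Monge–Ampère Dirichlet problems*, arXiv:2606.09492.
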